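\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linktoc=page]{hyperref}

\theoremstyle{plain}
\newtheorem{Theo}{Theorem}[section]
\newtheorem{Pro}[Theo]{Proposition}
\newtheorem{Lem}[Theo]{Lemma}
\newtheorem{cor}[Theo]{Corollary}
\theoremstyle{definition}
\newtheorem{Defi}[Theo]{Definition}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Ak}{\mathbb A^{1,\mathrm{an}}_k}
\newcommand{\h}[1]{\mathscr H(#1)}
\newcommand{\Lk}[1]{\mathcal L_k(#1)}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\nor}[1]{\lVert #1\rVert}
\newcommand{\nsp}[1]{\lVert #1\rVert_{\mathrm{Sp}}}
\newcommand{\ct}{\mathbin{\hat\otimes}}
\newcommand{\forp}{\mathbf{Frob}_p}
\newcommand{\eps}{\varepsilon}
\newcommand{\dS}{\frac{\mathrm d}{\mathrm dS}}

\begin{document}

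\title[The shape of the spectrum: a short proof]
{The shape of the spectrum of a $p$-adic differential equation: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Azzouz proved that the Berkovich spectrum of a $p$-adic differential module
at a point $x_{0,r}$ is a finite union of $\ZZ_p$-orbits, that the module
splits accordingly, and that the orbits determine the spectral radii of
convergence. We give a short proof of the whole theorem by means of spectral
idempotents. It needs no Frobenius antecedents, no factorization of
differential polynomials and no earlier theorem on radii of convergence.
Robba's decomposition, on which the original proof rests, becomes a
consequence.
\end{abstract}
\maketitle

\section{Introduction}

The generic radius of convergence of a $p$-adic differential equation is,
up to a constant, the inverse of the spectral norm of its connection. Azzouz
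refined this invariant by studying the full spectrum of the connection in the
sense of Berkovich. She treated constant coefficients in \cite{Azz20}, formal
power series in \cite{Azz21}, and the general $p$-adic case in \cite{Azz24}.
This paper gives a simpler proof of the main theorem of \cite{Azz24}.

Throughout, $k$ is a complete, algebraically closed ultrametric field of
characteristic $0$ and residue characteristic $p>0$, and
$\omega=|p|^{1/(p-1)}$. We fix $r>0$ and put $x=x_{0,r}$. The field $F=\h{x}$
is the completion of $k(S)$ for the $r$-Gauss norm, and it carries the
derivation $S\dS$. For a differential module $(M,\nabla)$ over $(F,S\dS)$, we
write $\Sigma_\nabla\subset\Ak$ for the spectrum of $\nabla$ in the algebra
$\Lk{M}$ of bounded $k$-linear operators. An \emph{orbit} is a subset of $\Ak$
of the form $z+\ZZ_p$. An element $u$ of a valued extension of $k$ defines a
point $\pi(u)$ of $\Ak$, namely the seminorm $Q\mapsto|Q(u)|$ on $k[T]$. For
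$a\in k$, let $\cR_a(x)$ be the spectral radius of convergence of
$(F,S\dS-a)$. For $\rho>0$, let $\ell(\rho)$ be the least integer $l\geq0$
with $|p|^l\leq\rho$.

\begin{Theo}[{\cite[Theorem~1.1]{Azz24}}]\label{main}
Let $(M,\nabla)$ be a differential module of rank $n\geq1$ over $(F,S\dS)$.
\begin{enumerate}
\item There are $z_1,\dots,z_\nu\in\Ak\setminus k$ and $a_1,\dots,a_\mu\in k$,
with $1\leq\nu+\mu\leq n$ and with pairwise disjoint orbits (so that $\nu+\mu$
is minimal), such that
\[\Sigma_\nabla=\{z_1,\dots,z_\nu,a_1,\dots,a_\mu\}+\ZZ_p.\]
Each $z_i$ is of the same type as $x$. We write $z_i=x_{c_i,r_i}$ and
$l_i=\ell(r_i)$.

\item There is a unique decomposition into differential submodules
\[M=\bigoplus_{i=1}^\nu M_{z_i}\oplus\bigoplus_{j=1}^\mu M_{a_j}\]
in which $M_{z_i}$ has spectrum $z_i+\ZZ_p$ and $M_{a_j}$ has spectrum
$a_j+\ZZ_p$.

\item The orbit of $z_i$ consists of the $p^{l_i}$ distinct points
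$x_{c_i+j,r_i}$, $0\leq j<p^{l_i}$. In particular it is $\{z_i\}$ if
$r_i\geq1$.

\item Let $l\geq0$ satisfy $|p|^l<r_i$; if $r_i>1$ one may take $l=0$. Then
$\pi$ maps the set of roots of any polynomial attached to
$(\forp^l)_*M_{z_i}$ onto $z_i+\ZZ_p$.

\item For every $a\in k$, the module $(M_{z_i},\nabla-a)$ is pure, of radius
\[
\begin{cases}
\bigl(|p|^{l_i}\omega/r_i\bigr)^{1/p^{l_i}}\,r
 &\text{if } a\in\bigcup_{0\leq j<p^{l_i}}D^+(c_i+j,r_i),\\[2pt]
\cR_{a-c_i}(x)&\text{otherwise.}
\end{cases}
\]
If $r_i\geq1$, these two values are $\omega r/r_i$ and $\omega r/|a-c_i|$.

\item For every $a\in k$, the module $(M_{a_j},\nabla-a)$ is pure, of radius
$\cR_{a-a_j}(x)$. It is solvable if $a\in a_j+\ZZ_p$.
\end{enumerate}
\end{Theo}

In (4), the push-forward is printed in \cite{Azz24} with $M$ in place of
$M_{z_i}$. We follow the restatement in \cite{AzzII}, where this misprint is
corrected.

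The only earlier proof that we know is the original one; the sequel
\cite{AzzII} builds on it. That proof starts from Robba's decomposition by
radii \cite{Rob75} and analyses each summand. It uses the theorems of Young
\cite{You92} and Christol--Dwork \cite{CD94} on small radii and Frobenius
antecedents, the formula for the radii of a Frobenius push-forward
\cite[Theorem~10.5.1]{Ked}, and a refinement of the slope factorization of
differential polynomials.

We use none of these results, and we obtain the decomposition from the
spectrum. The key is the identity
\begin{equation}\label{shift}
S^{-1}\nabla S=\nabla+1 .
\end{equation}
It implies that the idempotent of an open and closed $\ZZ$-stable part of
$\Sigma_\nabla$ commutes with $S$. This idempotent is then $F$-linear, so there
can be at most $n$ disjoint such parts. The radii come from a second identity,
\begin{equation}\label{falling}
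S^q(S^{-1}\nabla)^q=\nabla(\nabla-1)\cdots(\nabla-q+1),
\end{equation}
which follows from \eqref{shift} by induction.

It remains to see that $\Sigma_\nabla$ has enough open and closed subsets. For
$\eps>0$, divide $\Ak$ into \emph{$\eps$-cells}: the closed disks
$D^+(c,\eps)$ with $c\in k$, and the single points lying in no such disk.

\begin{Theo}[Theorem~\ref{young}]\label{young-intro}
Let $\Omega$ be a complete extension of $k$ with a bounded $k$-linear
derivation $d$, and let $\eps>0$ satisfy $\eps\geq\nor{d}$. Let $P$ be a
polynomial attached to a differential module $(M,\nabla)$ over $(\Omega,d)$.
Then $\Sigma_\nabla$ and $\{\pi(u);\ P(u)=0\}$ meet the same $\eps$-cells.
\end{Theo}

When all the points $\pi(u)$ have radius greater than $\nor{d}$, this is
Azzouz's spectral version of Young's theorem \cite[Theorem~1.4]{Azz24}. Having
no hypothesis on the roots allows us to treat solvable and non-solvable
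modules together. The proof consists of a Neumann series and a deformation of
$\nabla$ to a companion matrix.

Several ideas are borrowed. Comparing the spectrum with the roots of $P$, and
making $\nor{d}$ small by a Frobenius push-forward that leaves the spectrum
unchanged, both come from \cite{Azz24}; for radii, compare \cite{Ked,Pul13}.
The idempotents are those of Riesz and Shilov (see \cite[Chapter~7]{Ber}), and
following them along a deformation is a standard method of perturbation theory
\cite{Kato}. Our use of \eqref{shift} has an archimedean analogue in the
theory of Mather operators and evolution semigroups \cite{CL99}.
Lemma~\ref{hom} is a variant of Rosenblum's theorem \cite{Ros56}. The identity
\eqref{falling} and the value of $\cR_a(x)$ are classical.

Section~\ref{sec:prelim} lists the general facts that we quote and constructs
the idempotents. Section~\ref{sec:young} proves Theorem~\ref{young-intro}, and
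Section~\ref{sec:spectrum} proves Theorem~\ref{main}.

\tableofcontents

\section{Preliminaries}\label{sec:prelim}

\subsection{Definitions and notations}
Banach algebras are ultrametric, unital and nonzero. Their homomorphisms are
bounded, unital and $k$-linear. We write $\nsp{f}=\lim_j\nor{f^j}^{1/j}$.

\subsubsection{The affine line}
Spectra lie in a copy of $\Ak$ with coordinate $T$. As $k$ is algebraically
closed, a point $z$ is determined by the function $a\mapsto|T(z)-a|$ on $k$.
The infimum $r_k(z)$ of this function is the radius of $z$; it is positive if
$z\notin k$. The point $x_{c,\rho}$ corresponds to
$a\mapsto\max(\rho,|c-a|)$. A point $z$ is of type (2) if and only if the
residue field of $\h{z}$ is transcendental over that of $k$, and of type (3)
if and only if $|\h{z}^\times|/|k^\times|$ is not a torsion group. The points
of these two types are the $x_{c,\rho}$ with $\rho>0$. The translate
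$z+a=\pi(T(z)+a)$ depends continuously on $a\in k$.

\begin{Defi}
Let $\eps>0$. Two points $y,z$ lie in the same \emph{$\eps$-cell} if
\[\max(\eps,|T(y)-a|)=\max(\eps,|T(z)-a|)\quad\text{for all }a\in k.\]
\end{Defi}

The $\eps$-cells are closed, they are permuted by translations, and they
shrink with $\eps$. The ultrametric inequality gives two more properties.
\begin{itemize}
\item[(C1)] The $\eps$-cell of $z$ is $D^+(c,\eps)$ if $|T(z)-c|\leq\eps$ for
some $c\in k$. Otherwise, and in particular if $r_k(z)>\eps$, it is $\{z\}$.
\item[(C2)] If $u,v$ lie in a valued extension of $k$ and $|u-v|\leq\eps$,
then $\pi(u)$ and $\pi(v)$ lie in the same $\eps$-cell.
\end{itemize}

\subsubsection{The spectrum}
Let $f$ be an element of a Banach $k$-algebra $E$. Its spectrum
$\Sigma_f=\Sigma_f(E)$ consists of the $y\in\Ak$ for which
$f\otimes1-1\otimes T(y)$ has no inverse in $E\ct_k\h{y}$. We quote four
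general facts.
\begin{itemize}
\item[(B1)] If $B$ is a commutative Banach $k$-algebra, then $\cM(B)$ is
compact and nonempty. An element $b$ is invertible if and only if it vanishes
nowhere on $\cM(B)$, and $\nsp{b}=\max_{w\in\cM(B)}|b(w)|$
\cite[\S\S1.2--1.3]{Ber}.
\item[(B2)] For such $B$ and for $f\in B$, we have
$\Sigma_f(B)=\{\pi(f(w));\ w\in\cM(B)\}$ \cite[Proposition~7.1.4]{Ber}.
\item[(B3)] Call a subalgebra $B\subset E$ \emph{saturated} if
$B\cap E^\times=B^\times$. If $B$ is closed and saturated, then
$\Sigma_f(B)=\Sigma_f(E)$ for all $f\in B$ \cite[Proposition~7.2.4]{Ber}.
\item[(B4)] For $y\in\Ak$ and any complete extension $\Omega$ of $k$, the norm
of $\Omega\ct_k\h{y}$ is multiplicative \cite[Corollary~3.14]{Poi13}.
\end{itemize}

\subsubsection{Differential modules}
Let $\Omega$ be a complete extension of $k$ with a bounded $k$-linear
derivation $d$. A differential module over $(\Omega,d)$ is a finite
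dimensional $\Omega$-vector space $M$ with an additive map $\nabla$ such that
$\nabla(gm)=d(g)m+g\nabla(m)$. We always assume $M\neq0$. We give $M$ the
maximum norm in a basis. All such norms are equivalent, so
$\Sigma_\nabla=\Sigma_\nabla(\Lk{M})$ is well defined.

If $m,\nabla m,\dots,\nabla^{n-1}m$ is a basis of $M$ and
$\sum_{i=0}^ng_i\nabla^im=0$ with $g_n=1$, we say that the commutative
polynomial $\sum_ig_iT^i\in\Omega[T]$ is \emph{attached} to $M$. By the cyclic
vector theorem \cite[Theorem~5.4.2]{Ked}, such an $m$ exists whenever
$d\neq0$.

For a module over $(F,S\dS)$, put $\cR(M,\nabla)=\omega/\nsp{S^{-1}\nabla}$.
The \emph{spectral radii of convergence} of $M$ are the values of $\cR$ on its
Jordan--H\"older factors, each repeated according to the rank of the factor.
The module is \emph{pure} if they are all equal, and \emph{solvable} if they
all equal $r$.

\subsection{Spectral idempotents}
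For $f$ in a Banach $k$-algebra $E$, let $B_f$ be the closure of the
commutative subalgebra
\[\{P(f)Q(f)^{-1};\ P,Q\in k[T],\ Q(f)\in E^\times\}.\]

\begin{Lem}\label{gelfand}
The map $w\mapsto\pi(f(w))$ is a homeomorphism $\cM(B_f)\to\Sigma_f$. If
$\varphi:B_f\to E'$ is a homomorphism of Banach algebras, then
$\varphi(B_f)\subset B_{\varphi(f)}$, and the induced map
$\cM(B_{\varphi(f)})\to\cM(B_f)$ corresponds to an inclusion
$\Sigma_{\varphi(f)}\subset\Sigma_f$.
\end{Lem}

\begin{proof}
The algebra of the $P(f)Q(f)^{-1}$ is saturated. So is its closure, because
$E^\times$ is open and inversion is continuous. By (B2) and (B3), our map has
image $\Sigma_f$. It is continuous, and it is injective because a point of
$\cM(B_f)$ is determined by its restriction to $k[f]$. By compactness it is a
homeomorphism. The second assertion holds because $\varphi$ sends
$P(f)Q(f)^{-1}$ to $P(\varphi(f))Q(\varphi(f))^{-1}$.
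\end{proof}

Thus $\Sigma_f$ is compact and nonempty, and we can evaluate elements of $B_f$
at its points.

\begin{Lem}\label{idem}
Assume that $\Sigma_f$ meets only finitely many $\eps$-cells, and let $U$ be a
union of $\eps$-cells. There is a unique idempotent $e_U(f)\in B_f$ equal to
$1$ on $\Sigma_f\cap U$ and to $0$ on $\Sigma_f\setminus U$. For $\varphi$ as
in Lemma~\ref{gelfand}, we have $\varphi(e_U(f))=e_U(\varphi(f))$.
\end{Lem}

\begin{proof}
An idempotent that vanishes on $\Sigma_f$ has spectral norm $0$, so it is $0$.
If two idempotents $e,e'$ have the same values, we get
$e(1-e')=e'(1-e)=0$, that is, $e=e'$. This proves uniqueness, and the last
assertion follows.

Existence is a case of Shilov's theorem, which we prove directly. Idempotents
form a Boolean algebra. So it suffices, given two distinct cells meeting
$\Sigma_f$, to find an idempotent equal to $1$ on one and to $0$ on the other.
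For some $a\in k$, the function $\max(\eps,|T-a|)$ takes different values
$\alpha<\alpha'$ on these cells. It takes finitely many values on $\Sigma_f$,
so there is $b\in k$ with $\alpha<|b|<\alpha'$ and $|T-a|\neq|b|$ on
$\Sigma_f$. By (B1), $g=(1-(f-a)/b)^{-1}$ exists in $B_f$. We have $|g-1|<1$
where $|T-a|<|b|$, and $|g|<1$ elsewhere. Hence $h=g-g^2$ has $\nsp{h}<1$, and
we may put
\[e=g+(2g-1)\sum_{j\geq1}\binom{2j-1}{j}h^j .\]
Then $2e-1=(2g-1)(1-4h)^{-1/2}$ has square $1$, so $e$ is idempotent. Since
$|e-g|<1$ on $\Sigma_f$, it equals $1$ exactly where $|T-a|<|b|$.
\end{proof}

By uniqueness, $e_U(f)=0$ if and only if $U$ misses $\Sigma_f$, and disjoint
sets $U$ that cover $\Sigma_f$ give orthogonal idempotents with sum $1$.

\subsection{Push-forward by Frobenius}\label{sec:frob}
For $l\geq0$, let $F_l$ be the closure of $k(S^{p^l})$ in $F$. The finite
extension $F_l(S)$ is complete and contains $k(S)$, so it equals $F$. The
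inequality $|S\dS(g)|\leq|p|^l|g|$ is clear for $g\in k[S^{p^l}]$, and it
passes to quotients and to limits. Hence $S\dS$ restricts to a nonzero
derivation of $F_l$ of norm at most $|p|^l$. The map $\forp^l:S\mapsto S^{p^l}$
identifies this differential field with $(\h{x_{0,r^{p^l}}},p^lS\dS)$.

The push-forward $(\forp^l)_*M$ is the module $M$ regarded over $F_l$. It has
the same operator $\nabla$ and an equivalent norm, hence the same spectrum.

\section{A spectral form of Young's theorem}\label{sec:young}

\begin{Theo}\label{young}
Let $(M,\nabla)$ be a differential module over $(\Omega,d)$. Let
$P=\sum_{i=0}^ng_iT^i$ be an attached polynomial, with roots
$u_1,\dots,u_n\in\Omega^{alg}$. If $\eps>0$ and $\eps\geq\nor{d}$, then the
$\eps$-cells that meet $\Sigma_\nabla$ are exactly those of
$\pi(u_1),\dots,\pi(u_n)$.
\end{Theo}

\begin{proof}
In the cyclic basis, $E=\Lk{M}$ is the algebra of $n\times n$ matrices over
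$L=\Lk{\Omega}$, and $\nabla=G+dI_n$, where $G$ is the companion matrix of
$P$. Let $E\{s\}$ be the Banach algebra of power series in a central variable
$s$ whose coefficients lie in $E$ and tend to $0$, with the Gauss norm. Define
$L\{s\}$ likewise, and put
\[f=G+(1-s)\,dI_n\in E\{s\}.\]
Evaluation at $s=0$ and at $s=1$ are homomorphisms $E\{s\}\to E$. They send
$f$ to $\nabla$ and to $G$ respectively.

\smallskip
\emph{Step 1: $\Sigma_f$ lies in the union of the cells of the $\pi(u_i)$.}
Let $y$ be outside this union. Put $t=T(y)$, $L'=L\{s\}\ct_k\h{y}$ and
$\theta=t+(s-1)d\in L'$. We have to invert the following matrix over $L'$:
\[
f-t=\begin{pmatrix}
-\theta& & &-g_0\\
1&\ddots& &\vdots\\
 &\ddots&-\theta&-g_{n-2}\\
 & &1&-\theta-g_{n-1}
\end{pmatrix}.
\]
Number the rows from $0$. For each $i\geq1$, add to row $0$ the row $i$
multiplied on the left by $\theta^i$. Row $0$ becomes $(0,\dots,0,-\Theta)$,
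where, as $t$ is central,
\[\Theta=\sum_{i=0}^n\theta^ig_i=\sum_{j=0}^n\bigl((s-1)d\bigr)^jP_j(t),
\qquad P_j=\frac{1}{j!}\frac{\mathrm d^jP}{\mathrm dT^j}.\]
The lower left block of size $n-1$ is triangular with ones on the diagonal. So
it suffices to invert $\Theta$.

The $P_j(t)$ belong to the commutative algebra $A=\Omega\ct_k\h{y}$, and the
natural map $A\to L'$ does not increase norms. Let $w\in\cM(A)$, and embed
$\Omega^{alg}$ in $\h{w}^{alg}$ over $\Omega$. The images of $t$ and $u_i$
still define the points $y$ and $\pi(u_i)$, so $|t-u_i|>\eps$ in this field by
(C2). Thus $P(t)$ does not vanish at $w$, and the identity
\[\sum_jP_j(t)X^j=P(t+X)=P(t)\prod_i\Bigl(1+\frac{X}{t-u_i}\Bigr)\]
shows that $|P_j(t)/P(t)|<\eps^{-j}$ at $w$ for $j\geq1$. By (B1), $P(t)$ is
invertible in $A$. By (B4), the norm of $A$ is itself one of the points $w$,
so $\nor{P_j(t)P(t)^{-1}}<\eps^{-j}$ for $j\geq1$. Since
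$\nor{(s-1)d}\leq\eps$, we get $\nor{\Theta P(t)^{-1}-1}<1$. Hence $\Theta$ is
invertible.

\smallskip
\emph{Step 2: $\pi(u_i)\in\Sigma_G$.}
The subalgebra $\Omega[G]\simeq\Omega[T]/(P)$ of $E$ is closed, being finite
dimensional over $\Omega$, and it is saturated by the Cayley--Hamilton
theorem. So it contains $B_G$. The bounded homomorphism
$\Omega[G]\to\Omega(u_i)$, $G\mapsto u_i$, gives a point of $\cM(B_G)$ whose
image in $\Ak$ is $\pi(u_i)$.

\smallskip
\emph{Step 3: conclusion.}
By Lemma~\ref{gelfand} we have $\Sigma_\nabla\subset\Sigma_f$, so by Step~1
the set $\Sigma_\nabla$ meets no cell other than those of the $\pi(u_i)$. Let
$C$ be one of these cells. By Step~1, the idempotent $e=e_C(f)\in E\{s\}$ is
defined. By Step~2, $e(1)=e_C(G)\neq0$. If $e(0)$ were $0$, then $e=e^j$ would
be divisible by $s^j$ for every $j$, and $e$ would be $0$. Therefore
$e_C(\nabla)=e(0)\neq0$, and $C$ meets $\Sigma_\nabla$.
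\end{proof}

\section{Spectrum of a differential module}\label{sec:spectrum}

From now on, modules are over $(F,S\dS)$ unless stated otherwise. Conjugate
operators have the same spectrum, so \eqref{shift} gives
$\Sigma_\nabla+1=\Sigma_\nabla$. Being closed, $\Sigma_\nabla$ is therefore a
union of orbits.

\subsection{Frobenius and decomposition}
For $z\in\Ak$ and $l\geq0$, put $U_l(z)=C+\ZZ$, where $C$ is the $|p|^l$-cell
of $z$. For fixed $l$, these sets form a partition of $\Ak$ into unions of
$|p|^l$-cells. By (C2), $U_l(z)$ contains $z+\ZZ_p$. The sets $U_l(z)$
decrease with $l$, and
\begin{equation}\label{cap}
\bigcap_{l\geq0}U_l(z)=z+\ZZ_p .
\end{equation}
Indeed, by (C1), $C=D^+(z,|p|^l)$ if $z\in k$, and $C=\{z\}$ for large $l$ if
$z\notin k$.

\begin{Pro}\label{decomp}
Let $M$ have rank $n$. Then $\Sigma_\nabla$ is the union of at most $n$ orbits
$O$, and $M=\bigoplus_OM_O$, where $M_O$ is a differential submodule with
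spectrum $O$.
\end{Pro}

\begin{proof}
Fix $l$. By Theorem~\ref{young} applied to $(\forp^l)_*M$, the set
$\Sigma_\nabla$ meets only finitely many $|p|^l$-cells. Let $U=U_l(z)$ with
$z\in\Sigma_\nabla$. By Lemma~\ref{idem} and \eqref{shift},
\[S^{-1}e_U(\nabla)S=e_U(\nabla+1)=e_{U-1}(\nabla)=e_U(\nabla).\]
So $e_U(\nabla)$ commutes with $k(S)$, and by continuity it is $F$-linear. As
$U$ varies, we obtain nonzero orthogonal idempotents of $\mathrm{End}_F(M)$
with sum $1$. Hence there are at most $n$ such sets $U$, whatever $l$ is.

By \eqref{cap}, finitely many distinct orbits lie in distinct sets $U_l(z)$
once $l$ is large. So $\Sigma_\nabla$ contains at most $n$ orbits, and we can
fix $l$ such that each $U\cap\Sigma_\nabla$ is a single orbit $O$. Put
$M_O=e_U(\nabla)M$. This nonzero $F$-subspace is stable under $B_\nabla$, and
$M=\bigoplus_OM_O$. The restriction homomorphism $B_\nabla\to\Lk{M_O}$ sends
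$e_U(\nabla)$ to $1$. By Lemmas~\ref{gelfand} and~\ref{idem}, the spectrum of
$M_O$ lies in $U\cap\Sigma_\nabla=O$. It is a nonempty union of orbits, so it
equals $O$.
\end{proof}

\begin{Lem}\label{hom}
If the spectra of $(N,\nabla)$ and $(N',\nabla')$ are two distinct orbits $O$
and $O'$, then every morphism $\psi:N\to N'$ of differential modules is zero.
\end{Lem}

\begin{proof}
The element $f=(\nabla,\nabla')$ of $\Lk{N}\times\Lk{N'}$ has spectrum
$O\cup O'$. The relation $\psi b=b'\psi$ holds for $(b,b')=f$, hence for
rational functions of $f$, hence for all $(b,b')\in B_f$. By \eqref{cap}, some
$U=U_l(z)$ contains $O$ and misses $O'$. Lemma~\ref{idem}, applied to the two
projections, gives $e_U(f)=(1,0)$. Thus $\psi=0$.
\end{proof}

\begin{cor}\label{unique}
The decomposition in Proposition~\ref{decomp} is unique, and every nonzero
subquotient of $M_O$ has spectrum $O$.
\end{cor}

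\begin{proof}
A submodule of $M$ with spectrum $O$ projects to zero in $M_{O'}$ for
$O'\neq O$, so it lies in $M_O$. This gives uniqueness. Now let $N$ be a
nonzero submodule or quotient of a module with spectrum $O$. A summand
$N_{O'}$ of $N$ gives a nonzero morphism to or from that module, so $O'=O$.
Hence $N$ has spectrum $O$. For a subquotient, apply this twice.
\end{proof}

\subsection{Link between the spectrum and the radii of convergence}
For $u$ in a valued extension of $k$, put $\delta(u)=\inf_{i\in\ZZ}|u-i|$.
Define
\[R(0)=r,\qquad
R(\rho)=\Bigl(\frac{|p|^{l}\omega}{\rho}\Bigr)^{1/p^{l}}r
\quad\text{for $\rho>0$ and $l=\ell(\rho)$.}\]

\begin{Pro}\label{radius}
If $\Sigma_\nabla=z+\ZZ_p$, then $M$ is pure of radius $R(\delta(T(z)))$.
\end{Pro}

\begin{proof}
By Corollary~\ref{unique}, the Jordan--H\"older factors of $M$ satisfy the
same hypothesis. So it suffices to compute
$\cR(M,\nabla)=\omega/\nsp{\partial}$, where $\partial=S^{-1}\nabla$. For
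$q\geq1$, put
\[Q_q=T(T-1)\cdots(T-q+1),\qquad
\beta_q=\nsp{Q_q(\nabla)}=\max_{y\in\Sigma_\nabla}|Q_q(y)|.\]
We claim that
\begin{equation}\label{limit}
r\nsp{\partial}=\lim_{q\to\infty}\beta_q^{1/q}.
\end{equation}
By \eqref{falling}, $\beta_q\leq\nor{Q_q(\nabla)}=r^q\nor{\partial^q}$, so
$\limsup\beta_q^{1/q}\leq r\nsp{\partial}$.

Conversely, fix $q$ and $\beta>\beta_q$. The operators $b_i=Q_q(\nabla-i)$,
$i\in\NN$, commute. They are conjugate by \eqref{shift}, so there is
$\kappa\geq1$ with $\nor{b_i^j}\leq\kappa\beta^j$ for $0\leq i\leq q$ and all
$j\geq0$. The $(q+1)$-th finite difference of $i\mapsto b_i$ vanishes, so
every $b_i$ is a $\ZZ$-linear combination of $b_0,\dots,b_q$. Hence
$Q_{qj}(\nabla)=b_0b_q\cdots b_{(j-1)q}$ is a $\ZZ$-linear combination of
monomials of degree $j$ in $b_0,\dots,b_q$, and
\[r^{qj}\nor{\partial^{qj}}=\nor{Q_{qj}(\nabla)}\leq\kappa^{q+1}\beta^j.\]
Letting $j\to\infty$ and then $\beta\to\beta_q$, we get
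$r\nsp{\partial}\leq\beta_q^{1/q}$. This proves \eqref{limit}.

Let $\rho=\delta(T(z))$. If $\rho=0$, then $\Sigma_\nabla=\ZZ_p$ and
$\beta_q=|q!|$. The limit in \eqref{limit} is $\omega$, and
$\cR(M,\nabla)=r$.

Suppose $\rho>0$. Put $l=\ell(\rho)$ and let $y\in\Sigma_\nabla$. The function
$i\mapsto|T(y)-i|$ on $\ZZ$ has infimum $\rho>|p|^{l+1}$. So it is periodic,
and it takes the value $\rho$ at some $i_0$. It follows that
$|T(y)-i|=\max(\rho,|i-i_0|)$. This has period $p^l$, and its product over one
period is
\[\rho\,|(p^l-1)!|=\rho\,|p|^{-l}\omega^{p^l-1}
=\bigl(\omega r/R(\rho)\bigr)^{p^l}.\]
Thus $\beta_q^{1/q}=\omega r/R(\rho)$ whenever $p^l$ divides $q$, and
\eqref{limit} gives $\cR(M,\nabla)=R(\rho)$.
\end{proof}

The module $(F,S\dS-a)$ has rank one and has the eigenvalue $-a$. By
Proposition~\ref{decomp} its spectrum is $-a+\ZZ_p$. Hence
\begin{equation}\label{rankone}
\cR_a(x)=R(\delta(a)).
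\end{equation}

\subsection{The main result}

\begin{proof}[Proof of Theorem~\ref{main}]
Proposition~\ref{decomp} and Corollary~\ref{unique} give (1) and (2), except
for the assertion on types. Let $z\in\Sigma_\nabla\setminus k$, and choose $l$
with $|p|^l<r_k(z)$. Then $\{z\}$ is a $|p|^l$-cell. By Theorem~\ref{young}
applied to $(\forp^l)_*M$, we have $z=\pi(u)$ for some $u\in F^{alg}$. By
continuity of roots, there is $v\in F^{alg}$, algebraic over $k(S)$, with
$|u-v|\leq|p|^l$. By (C2), $\pi(v)=z$. In particular $v\notin k$, so the
valued field $k(S,v)$ is finite over both $k(S)$ and $k(v)$. The completions
of these two subfields are $\h{x}$ and $\h{z}$. The conditions on the residue
field and the value group that characterize types (2) and (3) are unchanged by
finite extension and by completion. So $z$ has the same type as $x$.

For (3), note that $x_{c_i,r_i}+a=x_{c_i+a,r_i}$ equals $z_i$ if and only if
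$|a|\leq r_i$. So the stabilizer of $z_i$ in $\ZZ_p$ is $p^{l_i}\ZZ_p$.

In (4), each point of $z_i+\ZZ_p$ is a $|p|^l$-cell by (C1). The assertion is
therefore Theorem~\ref{young} for $(\forp^l)_*M_{z_i}$, with $\eps=|p|^l$.

The module $(M_{z_i},\nabla-a)$ has spectrum $x_{c_i-a,r_i}+\ZZ_p$. By
Proposition~\ref{radius}, it is pure of radius
\[R\bigl(\max(r_i,\delta(a-c_i))\bigr).\]
We have $\delta(a-c_i)\leq r_i$ exactly when $a$ lies in one of the disks
$D^+(c_i+j,r_i)$ with $0\leq j<p^{l_i}$, and then the radius is $R(r_i)$.
Otherwise it is $\cR_{a-c_i}(x)$, by \eqref{rankone}. In the latter case, if
$r_i\geq1$, then $\delta(a-c_i)=|a-c_i|>1$ and the radius is
$\omega r/|a-c_i|$. This proves (5).

In the same way, $(M_{a_j},\nabla-a)$ is pure of radius
$R(\delta(a-a_j))=\cR_{a-a_j}(x)$, which is $r$ if $a\in a_j+\ZZ_p$. This
proves (6).
\end{proof}

Taking $a=0$ and grouping the summands of equal radius, we recover Robba's
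decomposition of $M$ into pure modules.

\subsection{Points of a quasi-smooth curve}
As in \cite{Azz24}, the shape of the spectrum on a curve follows by
restriction of scalars.

\begin{cor}[{\cite[Theorem~1.3]{Azz24}}]
Let $y$ be a point of type (2) or (3) of a quasi-smooth curve. Let $\psi$ be a
finite \'etale map from a neighbourhood of $y$ to a domain of the projective
line, with $\psi(y)=x_{0,r}$. Then the spectrum of any differential module
over $(\h{y},\psi^*(S\dS))$ is a finite union of orbits.
\end{cor}

\begin{proof}
This differential field is a finite extension of $(F,S\dS)$. Regarding the
module over $F$ does not change its spectrum, so Proposition~\ref{decomp}
applies.
\end{proof}

\end{document}
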